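# The quasi-generalised KPZ equation without regularity structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bruned, Gerencsér and Nadeem on the renormalisation of the quasi-generalised KPZ equation with space-time white noise. One Gaussian integration by parts and the energy identity replace regularity structures. A single explicit counterterm gives local convergence and the chain rule, and the limit is an Itô solution with an additional drift. Once this drift is subtracted, convergence is global, under weaker hypotheses than in the original theorem. An example shows that the original global statement needs such an amendment.

## 1 Introduction

The subject of this paper is the equation

$$\partial_tu-a(u)\partial_x^2u=f(u)(\partial_xu)^2+k(u)\partial_xu+h(u)+g(u)\xi \tag{1.1}$$

on $\mathbb R_+\times\mathbb T$, where $\mathbb T=\mathbb R/\mathbb Z$ and $\xi$ is space-time white noise. Bruned, Gerencsér and Nadeem [BGN, Theorem 1.1] showed how to renormalise it by local counterterms that respect the chain rule. Three lines of work are relevant.

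- **Regularity structures with trees.** The proof in [BGN] continues [GH, G] and rests on the general theory of renormalised models. Its algebraic input was later extended and simplified in [BD, BB]. A different formulation is given in [BHK].
- **Other pathwise methods.** See [BDH] for paracontrolled calculus with smoother noise, and [OSSW] for multi-indices with additive noise.
- **Stochastic analysis.** For $a=1$ and $f=0$ the result is the Wong–Zakai theorem of Hairer and Pardoux [HP], proved with regularity structures. Gu and Tsai [GT] reproved it for linear $g$ through the Feynman–Kac formula. Dareiotis and Gerencsér [DG] treat a different renormalisation problem by Itô calculus.

Our proof is of the third kind. It uses no result on singular SPDEs.

Let $\mathrm{Moll}$ consist of the $\varrho\in C_c^\infty(\mathbb R^2)$ that have integral one, are even in $x$, and vanish for $t\le0$. Put $\varrho_\varepsilon(t,x)=\varepsilon^{-3}\varrho(t/\varepsilon^2,x/\varepsilon)$ and $\xi_\varepsilon=\varrho_\varepsilon*\xi$. The counterterms of [BGN] are finite sums over trees,

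$$\sum_\tau C_\varepsilon^{a(u)}(\tau)\,\frac{\Upsilon_F[\tau](u)}{S(\tau)}, \tag{1.2}$$

where $C^c_\varepsilon(\tau)$ is smooth in $c$ and $\Upsilon_F[\tau]/S(\tau)$ is a monomial in $g$, $f-a'$ and their derivatives. The two trees with two noises give $gg'$ and $(f-a')g^2$. We use only these two. With $P^c$ the heat kernel of $\partial_t-c\partial_x^2$ on the line, set

$$C(c)=\int_{\mathbb R^2}\varrho\,(P^c*\varrho),\qquad \gamma=g'+\frac{(f-a')g}{a}.$$

Giving the two trees the coefficients $-C(c)/\varepsilon$ and $-C(c)/(c\varepsilon)$ leads to

$$\partial_tu_\varepsilon-a\,\partial_x^2u_\varepsilon=f\,(\partial_xu_\varepsilon)^2+k\,\partial_xu_\varepsilon+h+g\,\xi_\varepsilon-\varepsilon^{-1}C(a)\,g\gamma , \tag{1.3}$$

with all coefficients evaluated at $u_\varepsilon$.

Call (1.1) *flat* if $f=a'$. With $A'=a$ and $K'=k$ it then reads

$$\partial_tu=\partial_x^2A(u)+\partial_xK(u)+h(u)+g(u)\xi . \tag{1.4}$$

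An *Itô solution* of (1.4) is a continuous adapted process that satisfies it against smooth test functions. In general, a map $\psi$ with $\psi''/\psi'=(f-a')/a$ makes the equation flat, and we call $u$ an Itô solution if $\psi(u)$ is one.

Write $D=[0,1]\times\mathbb T$, $\mathcal C^\nu$ for the parabolic Hölder space, and $\tau_L=\inf\{t:\|u(t)\|_\infty\ge L\}$. Convergence *locally in time* means that for every $L>\|u_0\|_\infty$, $u_\varepsilon$ exists on $[0,\tau_L\wedge1]$ with probability tending to one, and $u_\varepsilon-u\to0$ in probability in $\mathcal C^\nu([0,\tau_L\wedge1]\times\mathbb T)$. Convergence is *global* if it holds on $D$. The time horizon $1$ plays no special role.

**Theorem 1.1.** *Let $a,g\in C^4$, $f\in C^3$ and $k,h\in C^1$, with $\lambda\le a\le\lambda^{-1}$ for some $\lambda>0$. Let $u_0\in C^\alpha(\mathbb T)$, $0<\nu<\alpha\wedge\frac12$ and $\varrho\in\mathrm{Moll}$.*

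1. *The equations (1.3) obey the chain rule, and their solutions converge in probability, locally in time.*
2. *The limit is the unique Itô solution of (1.1) with $h$ replaced by $h+b$, where*
$$b=\beta_1(a)g\gamma^3+\beta_2(a)a'g^2\gamma^2+\beta_3(a)a'^2g^3\gamma+\beta_4(a)g^2\gamma\gamma'+\beta_5(a)a'g^3\gamma' \tag{1.5}$$
*and the smooth functions $\beta_i$ depend only on $\varrho$.*
3. *Suppose that $a',f,g,k$ are bounded and $h$ grows at most linearly. If $b(u_\varepsilon)$ is subtracted from the right-hand side of (1.3), the chain rule still holds and the solutions converge globally to the Itô solution of (1.1). If moreover $g'$ is bounded and $\gamma'$ grows at most linearly, convergence is global without this subtraction.*

Part 1 is the local assertion of [BGN, Theorem 1.1], with less smoothness required. The global assertion there assumes that $g,g',f,\int f,a'$ are bounded. Its proof takes $k=h=0$, and some growth condition on $h$ is clearly needed.

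Part 3 needs no condition on $\int f$, so it covers the KPZ equation itself. **It departs from [BGN] in one respect:** in general it uses the $\varepsilon$-independent counterterm $b$, which is not of the form (1.2). The three assertions of the original theorem cannot all hold with (1.2) alone.

**Proposition 1.2.** *Let $\varrho\ge0$. There is no family $C^c_\varepsilon(\tau)$, $c>0$, independent of $a,f,g$, for which the equations with counterterm (1.2) obey the chain rule, converge locally for all smooth coefficients, and converge globally whenever $k=h=0$ and $g,g',f,\int f,a'$ are bounded.*

The obstruction is the last term of (1.5). It arises under the parabolic scaling of the theorem, whereas [BGN, Section 4] identifies the Itô solution using mollifiers with time scale at most $\varepsilon^5$. We do not decide whether (1.2) could give global convergence if one gave up the chain rule or tailored the constants to the equation.

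The proof of Theorem 1.1 works in flat coordinates and rests on two observations.

1. The product $g(u_\varepsilon)\xi_\varepsilon$ is a Skorokhod integral plus a trace, as in [NP]. The trace involves the linearised equation only over a time $\varepsilon^2$. Up to negligible terms, it equals the counterterm plus a remainder bounded by the local energy $\varepsilon(\partial_xu_\varepsilon)^2$.
2. The energy identity computes the mean of this energy to leading order. The result is exactly the energy of the stationary linear equation with frozen coefficients. This forces $u_\varepsilon$ to be locally Gaussian, and the remainder averages to $b$.

The second step combines two classical devices: convergence of energies from homogenisation, and the one-block estimate of [GPV].

Section 2 contains the linear estimates and the expansion of the trace. Section 3 proves parts 1 and 2. Section 4 proves part 3, and then Proposition 1.2, on which the theorem does not depend.

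## 2 Expansion of the noise term

### 2.1 Main equation

For smooth noise and a diffeomorphism $\psi$, the function $\psi(u)$ solves (1.1) with coefficients given by

$$\hat a\circ\psi=a,\quad \hat k\circ\psi=k,\quad \hat g\circ\psi=\psi'g,\quad \hat h\circ\psi=\psi'h,\quad \hat f\circ\psi=\frac{\psi'f-a\psi''}{\psi'^2}.$$

Substitution gives $\hat\gamma\circ\psi=\gamma$. Hence $a$, $\gamma$, $ga'$ and $g\gamma'$ are invariant. Both $C(a)g\gamma$ and $b$ are $g$ times a function of these four, so they transform like $h$. This proves the chain rule in parts 1 and 3. Also, $\hat f=\hat a'$ exactly when $\psi''/\psi'=(f-a')/a$.

Until the last paragraph of Section 3 we assume that the equation is flat and that $a',g,k,h$ have compact support. Replacing $(\varrho,\varepsilon)$ by $(\varrho_r,\varepsilon/r)$ leaves (1.3) unchanged, so we also assume $\operatorname{supp}\varrho\subset[0,1]\times[-1,1]$. Writing $u=u_\varepsilon$, we have

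$$\partial_tu=\partial_x^2A(u)+\partial_xK(u)+h(u)+F_\varepsilon,\qquad F_\varepsilon=g(u)\xi_\varepsilon-\varepsilon^{-1}\kappa(u),\qquad\kappa=C(a)gg'. \tag{2.1}$$

This equation has a unique global classical solution and satisfies the comparison principle [LSU]. Large constants are solutions, so $u$ is bounded by a deterministic constant independent of $\varepsilon$. It is adapted to the filtration $(\mathcal F_t)$ of $\xi$.

Time is restricted to a bounded interval containing all times that occur. We write $\|\cdot\|$ for $L^2$ norms and $\|\cdot\|_\ell$ for the norm of $L^\ell(\Omega)$, with $2\le\ell<\infty$ arbitrary. Constants $N$ and those implicit in $\lesssim$ do not depend on $\varepsilon$. Set

$$\delta=\varepsilon^{1/2},\qquad \eta=\varepsilon^{3/2}\xi_\varepsilon,\qquad \mathcal E=\exp(N\delta\|\eta\|_\infty),$$

where $N$ may grow from line to line. Since $\mathbb E\|\eta\|_\infty\lesssim|\log\varepsilon|^{1/2}$, Gaussian concentration gives $\mathcal E\to1$ in every $L^\ell(\Omega)$.

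### 2.2 Linear estimates

**Lemma 2.1.** *On a torus of any length, let $\mathsf a,\mathsf k,\mathsf v$ be measurable, with $\lambda\le\mathsf a\le\lambda^{-1}$ and $1+\|\mathsf k\|_\infty^2+\|\mathsf v\|_\infty\le M$. Then*

$$\partial_tJ=\partial_x^2(\mathsf aJ)+\partial_x(\mathsf kJ)+\mathsf vJ+F,\qquad J(0)=0,$$

*has a unique solution in $L^2_{t,x}$, and $\|J\|\le e^{NM}\|F\|_{L^2_tH^{-2}_x}$.*

*Proof.* Let $|J|_M^2=\int J\,(M-\partial_x^2)^{-1}J\,dx$. Write $\partial_x^2=M-(M-\partial_x^2)$ in the leading term. Both $M^{1/2}(M-\partial_x^2)^{-1}J$ and $\partial_x(M-\partial_x^2)^{-1}J$ have $L^2$ norm at most $|J|_M$. Young's inequality therefore gives

$$\tfrac{d}{dt}|J|_M^2\le-\lambda\|J\|^2+NM|J|_M^2+N\|F\|_{H^{-2}}^2. \tag{2.2}$$

Gronwall's lemma gives the bound and uniqueness. Galerkin approximation gives existence. ∎

The same norm handles the Itô equation, as in [DGG] and [BGN, Section 4].

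**Lemma 2.2.** *Let $u,\tilde u$ be Itô solutions of (1.4) with the same initial value and with Lipschitz coefficients $(A,K,h,g)$ and $(\tilde A,K,h,\tilde g)$, where $A'\ge\lambda$. Then, up to any stopping time,*

$$\mathbb E\|u-\tilde u\|^2\lesssim\|A-\tilde A\|_\infty^2+\|g-\tilde g\|_\infty^2.$$

*Proof.* The difference $J=u-\tilde u$ solves an equation as in Lemma 2.1, with $F=\partial_x^2\big((A-\tilde A)(\tilde u)\big)$ and an additional noise term. Itô's formula for $|J|_M^2$ in the triple $L^2\subset H^{-1}\subset H^{-2}$ [KR] adds to (2.2) a local martingale and the term

$$\|g(u)-\tilde g(\tilde u)\|^2\sum_{n\in\mathbb Z}(M+4\pi^2n^2)^{-1}.$$

For large $M$ this is at most $\frac\lambda2\|J\|^2+\|g-\tilde g\|^2_\infty$. Localise and apply Gronwall's lemma. ∎

We next use the De Giorgi–Nash estimate [LSU, Li]. Let $B_r\subset B_R$ be backward parabolic cylinders with the same top centre. A weak solution of $\partial_tV=\partial_x(\mathsf a\partial_xV+\mathsf f)$ in $B_R$, with $\lambda\le\mathsf a\le\lambda^{-1}$, satisfies

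$$\operatorname{osc}_{B_r}V\le N(r/R)^{\nu_0}\big(\operatorname{osc}_{B_R}V+R\|\mathsf f\|_\infty\big), \tag{2.3}$$

where $N$ and $\nu_0>0$ depend only on $\lambda$. If $\mathsf a$ is Hölder continuous and $R\le1$, any $\nu_0<1$ is allowed, with $N$ depending also on $\nu_0$ and the Hölder norm. The following lemma is a variant of one by Otto and Weber [OW].

**Lemma 2.3.** *Let $u,v$ be continuous on $[0,T]\times\mathbb T$, $T\le1$, equal at time zero, with $\partial_t(u-v)=\partial_x^2(A(u)-v)$.*

1. *For $0<\nu<\nu_0(\lambda)$, one has $\|u\|_{\mathcal C^\nu}\le N(\lambda,\nu)\|v\|_{\mathcal C^\nu}$.*
2. *For any $\nu\in(0,1)$, $\|u\|_{\mathcal C^\nu}$ is bounded in terms of $\|v\|_{\mathcal C^\nu}$, $\lambda$, $\nu$ and $\|a'\|_\infty$.*

*Proof.* Extend $U=u-v$ by zero to negative times and put $U_r(t,x)=r^{-1}\int_x^{x+r}U(t,\cdot)$. With $\Delta_r$ the spatial increment, $U_r$ solves the equation in (2.3) with

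$$\mathsf a=\int_0^1a(u+s\Delta_ru)\,ds,\qquad \mathsf f=\mathbf 1_{t>0}(\mathsf a-1)\,r^{-1}\Delta_rv.$$

Here $\mathsf a$ is extended constantly to negative times.

Let $\omega(r)$ be the largest oscillation of $U_r$ over a cylinder of radius $r$. Since $U_{2r}-U_r=\frac12\Delta_rU_r$, we have $\|U_{2r}-U_r\|_\infty\le\omega(r)/2$. So (2.3) with $R=2^nr$ gives

$$\omega(r)\le N2^{-n\nu_0}\Big(\sum_{i=0}^n\omega(2^ir)+2^nr^\nu\|v\|_{\mathcal C^\nu}\Big).$$

As $U$ has spatial mean zero, $U_r=0$ for integer $r$. Fix $n$ with $N(n+1)2^{n(\nu-\nu_0)}\le\frac12$. Take the supremum of $r^{-\nu}\omega(r)$ over dyadic $r\ge r_0$, absorb the sum, and let $r_0\to0$. This gives $\omega(r)\lesssim r^\nu\|v\|_{\mathcal C^\nu}$. Summation gives the same bound for $\|U-U_r\|_\infty$, and part 1 follows.

Part 1 bounds a Hölder norm of $\mathsf a$ uniformly in $r$, and it bounds $\omega(r)$ for $r>2^{-n}$. Repeating the argument for $r\le2^{-n}$ with $\nu_0\in(\nu,1)$ proves part 2. ∎

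### 2.3 Gaussian integration by parts

For a base point $z=(z_0,z_1)$ and $y=(t,x)$, write $\phi^z(y)=\phi(z_0+\varepsilon^2t,z_1+\varepsilon x)$. Let $\langle\cdot,\cdot\rangle$ be the scalar product on $\Sigma=[0,1]\times\mathbb R$.

Let $J^z$ solve the linearisation of (2.1) in these variables,

$$\partial_tJ=\partial_x^2(a(u^z)J)+\varepsilon\partial_x(k(u^z)J)+\big(\delta g'(u^z)\eta^z-\varepsilon\kappa'(u^z)+\varepsilon^2h'(u^z)\big)J+g(u^z)\varrho . \tag{2.4}$$

It is posed on the torus of length $1/\varepsilon$ and starts from zero at $t=\max(0,-z_0/\varepsilon^2)$. By Lemma 2.1, $\|J^z\|\lesssim\mathcal E$ over one period and $t\le1$.

We recall Meyer's inequality [N, Section 1.5]. If $\mathbf D$ is the Malliavin derivative and $\mathbf I$ the Skorokhod integral, then $\|\mathbf I(v)\|_\ell\lesssim\big\|\,\|v\|+\|\mathbf Dv\|_{\rm HS}\big\|_\ell$.

**Lemma 2.4.** *Let $G\in C^2$, and let $\phi$ be deterministic, bounded and zero for negative times. Then*

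$$\int\phi\,G(u)\xi_\varepsilon=I_G(\phi)+\varepsilon^{-1}\int\langle\phi^zG'(u^z)\varrho,J^z\rangle\,dz,\qquad \|I_G(\phi)\|_\ell\lesssim\|\phi\|.$$

*Moreover, with $\mathcal R$ denoting convolution with $\varrho_\varepsilon$,*

$$\mathbb E\Big|I_G(\phi)-\int\phi\,G(u)\,d\xi\Big|^2\lesssim\varepsilon\|\phi\|_\infty^2+\mathbb E\|(\mathcal R^*-1)(\phi G(u))\|^2. \tag{2.5}$$

*Proof.* Let $\mathcal G$ be the solution operator of the linearisation of (2.1). Shift $\xi$ by $s\varphi$ with $\varphi\in L^2$. The difference quotients of $u$ solve equations as in Lemma 2.1, so they are bounded in $L^2$. Their coefficients therefore converge boundedly in measure as $s\to0$, and by Lemma 2.1 again the quotients converge to $\mathcal Gg(u)\mathcal R\varphi$.

On a bounded time interval $\mathcal R$ is Hilbert–Schmidt, and the norm of $\mathcal G$ has all moments. By the characterisation of Gaussian Sobolev spaces through directional derivatives [Bo, Chapter 5], $v=\mathcal R^*(\phi G(u))$ is Malliavin differentiable, with

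$$\mathbf Dv=\mathcal R^*\,\phi G'(u)\,\mathcal G\,g(u)\,\mathcal R .$$

Expand $v$ in an orthonormal basis and use $X\xi(e)=\mathbf I(Xe)+\mathbf D_eX$. This gives $\int\phi G(u)\xi_\varepsilon=\mathbf I(v)+\operatorname{tr}\mathbf Dv$. The trace is the integral over $z$ of the quadratic form of $\phi G'(u)\mathcal Gg(u)$ at $\varrho_\varepsilon(\cdot-z)$. After rescaling this is the stated formula, with $I_G(\phi)=\mathbf I(v)$.

Let $\mathbf 1_n$ be the indicator of the time slab $[n\varepsilon^2,(n+1)\varepsilon^2)$. Then $\mathbf I(\mathbf 1_nv)$ is a Skorokhod integral in the noise of that slab, with the remaining noise frozen. It is centred given $\mathcal F_{n\varepsilon^2}$, and it is $\mathcal F_{(n+2)\varepsilon^2}$-measurable. Apply Burkholder's inequality to even and odd $n$ separately, and then Meyer's inequality in each slab:

$$\|\mathbf I(v)\|_\ell^2\lesssim\sum_n\big\|\,\|\mathbf 1_nv\|+\|\mathbf 1_n(\mathbf Dv)\mathbf 1_n\|_{\rm HS}\big\|_\ell^2 .$$

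Put $\phi_n=(\mathbf 1_n+\mathbf 1_{n+1})\phi$, so that $\|\mathbf 1_nv\|\lesssim\|\phi_n\|$. The second term involves $\mathcal G$ only on two consecutive slabs, where its norm is $\lesssim\varepsilon^2\mathcal E$ by Lemma 2.1 and scaling. Since $\|\mathcal R^*\phi_n\|_{\rm HS}\lesssim\varepsilon^{-3/2}\|\phi_n\|$, that term is $\lesssim\delta\mathcal E\|\phi_n\|$. This proves the moment bound.

For (2.5), apply the same inequality to $v-v^0$, where $v^0=\phi G(u)$. As $v^0$ is adapted, $\mathbf I(v^0)$ is the Itô integral. From $\|\mathcal R\mathbf 1_n\|_{\rm HS}\lesssim\varepsilon^{-1/2}$ we get $\|\mathbf 1_n(\mathbf Dv^0)\mathbf 1_n\|_{\rm HS}\lesssim\varepsilon^{3/2}\mathcal E\|\phi\|_\infty$, and there are $O(\varepsilon^{-2})$ slabs. ∎

### 2.4 Expansion of the trace

Fix a smooth probability density $\rho$ supported in $[-1,1]$. For $z_0\ge\varepsilon^2$ define the local mean, the fluctuation and the local energy by

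$$m=\int\rho(x)\,u^z(-1,x)\,dx,\qquad w=\frac{u^z-m}{\delta},\qquad \Theta=\int_{[-1,1]\times\mathbb R}e^{-|x|}\Big(1+(\eta^z)^2+a(u^z)(\partial_xw)^2\Big).$$

All three depend on $z$. By (2.1),

$$\partial_tw=\partial_x(a(u^z)\partial_xw)+\varepsilon k(u^z)\partial_xw+g(u^z)\eta^z+O(\delta). \tag{2.6}$$

Testing with $\rho$ gives $|\int\rho\,w(t,\cdot)|^2\lesssim\Theta$ for $|t|\le1$. Integrating $\partial_xw$ then gives

$$\int_0^1w(t,x)^2\,dt\lesssim e^{2|x|}\,\Theta. \tag{2.7}$$

In this subsection, coefficients without an argument are evaluated at $m$, and $c=a(m)$. Define $p,q$ on $\Sigma$ by

$$(\partial_t-c\partial_x^2)p=\varrho=(-\partial_t-c\partial_x^2)q,\qquad p(0)=q(1)=0.$$

They are smooth in $(c,y)$, even in $x$, and have Gaussian tails. We have $C(c)=\langle\varrho,p\rangle=\langle\varrho,q\rangle$ and $C'(c)=\langle p,\partial_x^2q\rangle$. Define the following functions of $y$:

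$$\Phi(m,r)=g'(m)g(r)\,\varrho q+g(m)g'(r)\,\varrho p+(gg')(m)\,a(r)\,p\,\partial_x^2q,$$

$$\Lambda(r)=\int_{-\infty}^r\partial_2\Phi(m,m)\,dm,\qquad H^z=g'(u^z)\varrho J^z-\Lambda(u^z).$$

Since $\langle1,\partial_2\Phi(m,m)\rangle=\kappa'(m)$, we have $\langle1,\Lambda(r)\rangle=\kappa(r)$. By Fubini's theorem, $\int\phi\,\kappa(u)=\int\langle\phi^z,\Lambda(u^z)\rangle dz$. Lemma 2.4 thus gives the exact identity

$$\int\phi F_\varepsilon=I_g(\phi)+\varepsilon^{-1}\int\langle\phi^z,H^z\rangle\,dz . \tag{2.8}$$

**Lemma 2.5.** *For $z_0\ge\varepsilon^2$, let $Y=gg'^2\langle pq,\eta^z\rangle$. Then*

$$\langle1,H^z\rangle=\delta Y+\varepsilon Q,\qquad |Q|\lesssim\mathcal E\Theta,\qquad |\langle x,H^z\rangle|\lesssim\delta\mathcal E\Theta.$$

*Suppose that along a sequence $\varepsilon\to0$ the quantities $\mathcal E,\Theta$ stay bounded, $m$ converges, and $w,\eta^z$ converge in $L^2_{\rm loc}$. Then $Q$ converges to the value at the limit of*

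$$\mathcal Q(m,w,\eta)=\big\langle a'g'w\,\partial_x^2q+g'^2\eta q+g''w\varrho,\ \bar\jmath\,\big\rangle+gg'\langle g''w\eta-\kappa',pq\rangle-\tfrac12\langle\partial_1\partial_2\Phi(m,m),w^2\rangle,$$

*where $\bar\jmath=P^c*\big(a'g\,\partial_x^2(wp)+gg'\eta p+g'w\varrho\big)$.*

*Proof.* Write $[G]=(G(u^z)-G(m))/\delta$, so that $|[G]|\lesssim|w|$. Equation (2.4) reads $(\partial_t-c\partial_x^2)J=\delta\mathcal VJ+g(u^z)\varrho$, with

$$\mathcal VJ=\partial_x^2([a]J)+\delta\partial_x(k(u^z)J)+\big(g'(u^z)\eta^z-\delta\kappa'(u^z)+\delta^3h'(u^z)\big)J.$$

Put $J^z=gp+\delta j$. Then

$$(\partial_t-c\partial_x^2-\delta\mathcal V)j=g\mathcal Vp+[g]\varrho, \tag{2.9}$$

so $\|j\|\lesssim\mathcal E\Theta^{1/2}$ over one period, by Lemma 2.1 and (2.7). In these equations $\varrho$ and $p$ are periodised. By the Gaussian tails, this changes the integrals below by $O(\varepsilon^2\mathcal E)$.

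It follows that $H^z$ differs from the even function $gg'\varrho p-\Lambda(m)$ by $O(\delta\mathcal E\Theta)$ in $L^1(|x|\,dy)$. This bounds $\langle x,H^z\rangle$.

Testing (2.4) with $q$ gives $\langle\varrho,J^z\rangle=\langle q,g(u^z)\varrho\rangle+\delta\langle\mathcal V^*q,J^z\rangle$. With $Z=g'\mathcal V^*q+[g']\varrho$, we obtain

$$\langle g'(u^z)\varrho,J^z\rangle=\kappa(m)+\delta g'\langle[g],\varrho q\rangle+\delta g\langle Z,p\rangle+\varepsilon\langle Z,j\rangle.$$

Expand $\langle Z,p\rangle$. The terms of order $\delta$ on the right add up to $\langle1,\Phi(m,u^z)-\Phi(m,m)\rangle+\delta Y$. Hence

$$\begin{aligned}Q={}&\langle Z,j\rangle+gg'\langle[g']\eta^z-\kappa'(u^z),pq\rangle-gg'\langle k(u^z),p\,\partial_xq\rangle\\&+\varepsilon^{-1}\big\langle1,\Phi(m,u^z)-\Phi(m,m)-\Lambda(u^z)+\Lambda(m)\big\rangle+O(\varepsilon\mathcal E).\end{aligned}$$

At $r=m$, the function $\Phi(m,r)-\Lambda(r)$ has first derivative zero and second derivative $-\partial_1\partial_2\Phi(m,m)$. Taylor's formula and (2.7) now give $|Q|\lesssim\mathcal E\Theta$.

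In the limit, $[G]\to G'(m)w$ in $L^2_{\rm loc}$, so $Z$ converges strongly. By (2.9), every weak limit of $j$ is an $L^2$ solution of the heat equation that defines $\bar\jmath$, and so equals $\bar\jmath$. The tails are uniformly small by (2.7), and $\langle p,\partial_xq\rangle=0$ by parity. Each term therefore converges as claimed. ∎

We can now define $b$. Let $\bar\eta$ be white noise on $\mathbb R^2$ convolved with $\varrho$. Let $X^c$ solve $\partial_tX=c\partial_x^2X+\bar\eta$ on $\mathbb R^2$, with stationary gradient $\partial_xP^c*\bar\eta$ and with $\int\rho X^c(-1,\cdot)=0$. The energy identity for $P^c*\varrho$ gives

$$c\,\mathbb E(\partial_xX^c)^2=c\,\|\partial_xP^c*\varrho\|^2=C(c). \tag{2.10}$$

Set

$$b(m)=\mathbb E\,\mathcal Q\big(m,\,g(m)X^{a(m)},\,\bar\eta\big).$$

A direct computation gives

$$\partial_1\partial_2\Phi(m,m)=g'g''\varrho(p+q)+a'g'^2(\varrho\,\partial_cq+p\,\partial_x^2q)+a'gg''(\varrho\,\partial_cp+p\,\partial_x^2q)+a'^2gg'\,\partial_c(p\,\partial_x^2q).$$

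Multiplying out $\mathcal Q$ therefore shows that $b$ has the form (1.5) with $\gamma=g'$. The $\beta_i$ are integrals of covariances of $(X^c,\bar\eta)$ against kernels built from $\varrho,p,q,P^c$. They depend only on $\varrho$ and are smooth in $c$.

## 3 Renormalised equation

### 3.1 A priori bounds

Let $\phi=\mathbf 1_{[t_0,t_1]}(t)\chi(x)$ and $G(r)=rg(r)$. Multiply (2.1) by $\phi u$ and integrate by parts. Since $u$ is bounded, Lemma 2.4 gives the energy identity

$$\begin{aligned}\int\phi\,a(u)(\partial_xu)^2={}&\varepsilon^{-1}\Big(\int\langle\phi^zG'(u^z)\varrho,J^z\rangle dz-\int\phi\,u\kappa(u)\Big)+I_G(\phi)\\&+O\big(\|\chi\|_{L^1}+(t_1-t_0)\|\chi\|_{W^{2,1}}\big).\end{aligned} \tag{3.1}$$

**Lemma 3.1.** *For every box $B\subset\{z_0\ge\varepsilon^2\}$ of duration $\varepsilon$ and width $\delta$, one has $\|\int_B\Theta\|_\ell\lesssim|B|$.*

*Proof.* Take $t_1-t_0=\varepsilon$ and a cutoff $\chi\ge0$ at scale $\delta$. Each term on the right of (3.1) is $O(\delta)$ in $L^\ell(\Omega)$. So the average of $1+\eta^2+\varepsilon a(u)(\partial_xu)^2$ over any box of this size is bounded in $L^\ell(\Omega)$. Apply Minkowski's inequality to the definition of $\Theta$. ∎

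By Lemma 2.5, the last term of (2.8) equals $T_1+T_2+T_3+T_4$, where

$$T_1=\varepsilon^{-1}\!\!\int_{|z_0|<\varepsilon^2}\!\!\langle\phi^z,H^z\rangle dz,\qquad T_2=\varepsilon^{-1}\!\int\langle\phi^z-\phi(z),H^z\rangle dz,\qquad T_3=\delta^{-1}\!\int\phi Y,\qquad T_4=\int\phi Q,$$

and the last three integrals run over $z_0\ge\varepsilon^2$.

The variable $Y(z)$ has bounded moments, is $\mathcal F_{z_0+\varepsilon^2}$-measurable, and is centred given $\mathcal F_{z_0-\varepsilon^2}$. This is why $m$ was taken at time $-1$. Burkholder's inequality, with the slabs grouped modulo three, gives

$$\|T_3\|_\ell^2\lesssim\varepsilon^{-1}\sum_n\|\mathbf 1_n\phi\|_{L^1}^2\le\varepsilon\|\phi\|^2. \tag{3.2}$$

**Proposition 3.2.** *The family $(u_\varepsilon)$ is tight in $\mathcal C^\nu(D)$ for every $\nu<\alpha\wedge\frac12$.*

*Proof.* Take a function supported in a parabolic ball of radius $r\le1$, bounded by $r^{-3}$, with parabolic Lipschitz constant $r^{-4}$. Let $\phi$ be its product with $\mathbf 1_{t\ge0}$. We claim that

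$$\Big\|\int\phi F_\varepsilon\Big\|_\ell\lesssim r^{-3/2}. \tag{3.3}$$

Since $\|\phi\|\lesssim r^{-3/2}$, the terms $I_g(\phi)$ and $T_3$ obey this bound. Cut $\Sigma$ into unit squares $\Sigma_i$, $i\in\mathbb Z$. Then

$$\|H^z\|_{L^2(\Sigma_i)}\lesssim\mathcal Ee^{-|i|},\qquad \int\|\phi^z\|^2_{L^2(\Sigma_i)}dz=\|\phi\|^2,$$

and $\phi^z$ vanishes on $\Sigma_i$ unless $z$ lies in a set of measure $O((r+\varepsilon)^3)$.

If $r\le\varepsilon^{2/3}$, this measure is $O(\varepsilon^2)$. Cauchy–Schwarz then bounds the whole last term of (2.8) by $N\mathcal E\|\phi\|$. The same argument bounds $T_1$ for every $r$.

If $r\ge\varepsilon^{2/3}$, the bound $|\phi^z-\phi(z)|\lesssim\varepsilon(1+|i|)r^{-4}$ on $\Sigma_i$ gives $|T_2|\lesssim\mathcal E/r$. Lemmas 2.5 and 3.1 give $\|T_4\|_\ell\lesssim r^{-3}(r+\delta)^3\lesssim r^{-3/2}$. This proves (3.3).

Let $v$ solve $(\partial_t-\partial_x^2)v=\partial_xK(u)+h(u)+F_\varepsilon$ with $v(0)=u_0$. The whole right-hand side satisfies (3.3). Decompose the heat kernel dyadically. The increment of $v-e^{t\partial_x^2}u_0$ over a parabolic distance $d$ is then bounded in $L^\ell(\Omega)$ by

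$$N\sum_{n\ge0}2^{-n/2}(1\wedge2^nd)\lesssim d^{1/2}.$$

By Kolmogorov's criterion, $v$ is bounded in probability in $\mathcal C^\nu(D)$ for every $\nu<\alpha\wedge\frac12$. By Lemma 2.3, so is $u$. The embeddings between these spaces are compact. ∎

In particular, $m(z)-u(z)\to0$ uniformly on $[\varepsilon^2,1]\times\mathbb T$, in probability.

### 3.2 Local equilibrium

Let $D_\varepsilon=[\varepsilon,1-\varepsilon]\times\mathbb T$.

**Proposition 3.3.** *For smooth $\phi$, one has $\int_{D_\varepsilon}\phi\,(Q-b(u))\to0$ in probability.*

*Proof.* Let $\zeta$ be uniform on $D_\varepsilon$ and independent of $\xi$. Take $m$ and $w$ at the base point $\zeta$. It suffices to argue along a subsequence of any given sequence $\varepsilon\to0$.

*Step 1: the mean energy.* Use (3.1) with $\phi=\mathbf 1_D$. For $z\in D_\varepsilon$, the decomposition $J^z=gp+\delta j$ gives

$$\langle G'(u^z)\varrho,J^z\rangle=(G'gC(a))(m(z))+O(\delta\mathcal E\Theta).$$

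The remaining $z$ have measure $O(\varepsilon)$. Moreover $G'gC(a)-r\kappa=g^2C(a)$. Hence, uniformly over $y$ with $|t|\le1/\varepsilon$,

$$\mathbb E\big[a(u^\zeta)(\partial_xw)^2(y)\big]\le\frac{\varepsilon}{|D_\varepsilon|}\,\mathbb E\int_Da(u)(\partial_xu)^2=\mathbb E\big[(g^2C(a))(m)\big]+o(1). \tag{3.4}$$

*Step 2: compactness.* By (3.4), (2.6) and the argument for (2.7), on each bounded set $w$ is bounded in mean square in $L^2_tH^1_x$, and $\partial_tw$ in $L^2_tH^{-1}_x$. By the Aubin–Lions lemma and Skorokhod's representation theorem, we may assume that

$$(m,w,\eta^\zeta,\mathcal E)\to(\bar m,\bar w,\bar\eta,1)\quad\text{almost surely in }\mathbb R\times L^2_{\rm loc}\times L^2_{\rm loc}\times\mathbb R.$$

By (2.6), smooth spatial averages of $w$ also converge locally uniformly in time. With $c=a(\bar m)$, the limit satisfies

$$\partial_t\bar w=c\,\partial_x^2\bar w+g(\bar m)\bar\eta\quad\text{on }\mathbb R^2,\qquad\int\rho\,\bar w(-1,\cdot)=0.$$

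The variables $\bar m$ and $\bar\eta$ are independent. Indeed, for every $R$, Proposition 3.2 gives $m-u^\zeta(-R,0)\to0$, and $u^\zeta(-R,0)$ is independent of $\eta^\zeta$ on $\{t\ge1-R\}$.

Finally, $\sqrt{a(u^\zeta)}\,\partial_xw=\partial_x[\int\!\sqrt a\,]$ converges to $\sqrt c\,\partial_x\bar w$ as a distribution. Lower semicontinuity, Fatou's lemma and (3.4) give, for every cylinder $B_R$,

$$\frac1{|B_R|}\,\mathbb E\int_{B_R}c\,(\partial_x\bar w)^2\le\mathbb E\big[g(\bar m)^2C(c)\big]. \tag{3.5}$$

*Step 3: the limit is Gaussian.* The function $\sigma=\partial_x\bar w-g(\bar m)\partial_xX^c$ solves $\partial_t\sigma=c\partial_x^2\sigma$ on $\mathbb R^2$, and its mean square over $B_R$ has bounded expectation. The interior gradient estimate gives $\mathbb E\sup_{B_{R/2}}|\partial_x\sigma|^2\lesssim R^{-2}$. So $\sigma$ is a random constant.

The average of $\partial_xX^c$ over $B_R$ tends to zero in mean square. By (2.10), the left side of (3.5) therefore tends to $\mathbb E[c\sigma^2]+\mathbb E[g(\bar m)^2C(c)]$ as $R\to\infty$. Thus $\sigma=0$ and $\bar w=g(\bar m)X^c$. In particular, equality holds in (3.5).

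*Step 4: averaging.* Let $\zeta_i=\zeta+(0,i\varepsilon)$, and let $\bar\Theta_i$ be the local energy of $(\bar w,\bar\eta)$ centred at $(0,i)$. Lower semicontinuity gives $\liminf\Theta(\zeta_i)\ge\bar\Theta_i$ almost surely. Step 3 and (3.4) give $\limsup\mathbb E\Theta(\zeta_i)\le\mathbb E\bar\Theta_i$. Together these imply $\Theta(\zeta_i)\to\bar\Theta_i$ in $L^1(\Omega)$.

Lemma 2.5 now shows that $\mathbf 1_{\mathcal E\le2}\,Q(\zeta_i)\to\mathcal Q_i$ in $L^1(\Omega)$. Here $\mathcal Q_i$ is $\mathcal Q(\bar m,g(\bar m)X^c,\bar\eta)$ computed from the noise shifted by $i$ in space. Given $\bar m$, the sequence $(\mathcal Q_i)$ is stationary and ergodic with mean $b(\bar m)$. Therefore

$$\lim_{n\to\infty}\lim_{\varepsilon\to0}\mathbb E\,\mathbf 1_{\mathcal E\le2}\int_{D_\varepsilon}\Big|\frac1n\sum_{i=1}^nQ(z+(0,i\varepsilon))-b(m(z))\Big|\,dz=0.$$

Replacing $Q$ by this average changes $\int\phi Q$ by $O(n\varepsilon\int|Q|)$, which tends to zero for fixed $n$. Since $b(m)-b(u)\to0$, the proof is complete. ∎

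### 3.3 Main result

*Proof of Theorem 1.1, parts 1 and 2.* Fix $\phi\in C_c^\infty([0,1)\times\mathbb T)$ and consider the terms of (2.8).

- We have $|T_1|\lesssim\varepsilon\mathcal E$, and $T_3\to0$ by (3.2).
- Since $\phi^z-\phi(z)=\varepsilon x\,\partial_x\phi(z)+O(\varepsilon^2(1+x^2))$ on $\Sigma$, Lemmas 2.5 and 3.1 give $T_2\to0$.
- Proposition 3.3 gives $T_4-\int\phi\,b(u)\to0$. The strip $\varepsilon^2\le z_0\le\varepsilon$ is negligible by Lemma 3.1.
- The right side of (2.5) tends to zero, by Proposition 3.2 and the boundedness of $u$.

Hence, in probability,

$$\int\phi F_\varepsilon-\int\phi\,b(u_\varepsilon)-\int\phi\,g(u_\varepsilon)\,d\xi\longrightarrow0. \tag{3.6}$$

For any two sequences $\varepsilon,\varepsilon'\to0$, the triple $(u_\varepsilon,u_{\varepsilon'},\xi)$ is tight. In any limit in law, the future of the noise is independent of the joint past. The Itô integrals pass to the limit, because by Proposition 3.2 their Riemann sums approximate them uniformly in $\varepsilon$. By (3.6), both limit processes are Itô solutions with drift $h+b$. By Lemma 2.2 they coincide.

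Thus every limit law of $(u_\varepsilon,u_{\varepsilon'})$ lives on the diagonal. This implies convergence in probability in $\mathcal C^\nu(D)$ [GK, Lemma 1.1]. By (3.6), the limit is the Itô solution.

For general coefficients, pass to flat coordinates by Section 2.1. Given $L$, modify the flat coefficients outside $\psi([-L-1,L+1])$ so that the standing assumptions hold. The counterterm and $b$ are local, so they are unchanged on that interval. By Lemma 2.2, the limits for different $L$ fit together into a unique maximal Itô solution $u$. With probability tending to one, the modified approximations stay in $\psi([-L-1,L+1])$ until time $\tau_L\wedge1$, and then they equal $\psi(u_\varepsilon)$. Composing with $\psi^{-1}$ finishes the proof. ∎

Applying this with $h-b$ in place of $h$ gives the Itô solution for every $h\in C^1$. Itô solutions are monotone in $u_0$ and in $h$ up to explosion, because their approximations are.

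## 4 Global-in-time solutions

**Theorem 4.1.** *Under the hypotheses of Theorem 1.1, suppose that $a',f,g,k$ are bounded and $h$ grows at most linearly. Then the Itô solution of (1.1) does not explode.*

We compare repeatedly with solutions started from constants. The idea goes back to Mueller [M]. Sauer and Steele [SS] use a pathwise version for the semilinear equation.

*Proof.* Start the equation from a constant $n\ge1$ and stop it when it leaves $(n-1,n+1)$. Normalise the flattening map by $\psi(n)=0$ and $\psi'(n)=1$. As $\psi''/\psi'$ is bounded, $\psi'$ is bounded above and below on this interval, uniformly in $n$. So $\hat u=\psi(u)$ starts from zero and solves (1.4) with $|\hat g|+|\hat K|\lesssim1$ and $|\hat h|\lesssim n$.

Let $v$ solve the heat equation with zero initial value and forcing $\partial_x\hat K(\hat u)+\hat h(\hat u)+\hat g(\hat u)\xi$, switched off at the exit time. Fix $\nu<\nu_0(\lambda)\wedge\frac12$. For $t\le1$, the standard bounds on heat convolutions give

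$$\mathbb E\|v\|_{\mathcal C^\nu([0,t]\times\mathbb T)}\lesssim1+nt^{1-\nu/2}.$$

By part 1 of Lemma 2.3, the supremum of $|\hat u|$ up to the earlier of $t$ and the exit time has expectation $\lesssim t^{\nu/2}+nt$. Hence there is $\theta>0$, independent of $n$, such that the exit time exceeds $\theta/n$ with probability at least $3/4$. The same holds for the initial value $-n$.

Now take $n>\|u_0\|_\infty$. At time $\tau_n$, compare $u$ with the solutions restarted from $\pm n$. The event $E_n=\{\tau_{n+1}\ge\tau_n+\theta/n\}$ satisfies $\mathbb P(E_n\mid\mathcal F_{\tau_n})\ge\frac12$. The martingale $\sum_nn^{-1}(\mathbf 1_{E_n}-\mathbb P(E_n\mid\mathcal F_{\tau_n}))$ converges. So $\sum_nn^{-1}\mathbf 1_{E_n}=\infty$, and $\tau_n\to\infty$ almost surely. ∎

*Proof of Theorem 1.1, part 3.* Apply parts 1 and 2 with $h-b$ in place of $h$, and then Theorem 4.1. If $g'$ is bounded, so is $\gamma$. If also $\gamma'$ grows at most linearly, so does $b$ by (1.5), and Theorem 4.1 applies directly to the drift $h+b$. ∎

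### 4.1 Necessity of the finite counterterm

*Proof of Proposition 1.2.* Suppose that such a family exists.

*Step 1: $\beta_5(c)<0$ for small $c$.* Collect the terms of $\mathcal Q$ that contain $a'gg''$, and use $\partial_cp=P^c*\partial_x^2p$. With $X=X^c$, this gives

$$\beta_5(c)=\mathbb E\Big[\langle X\varrho,P^c*\partial_x^2(Xp)\rangle-\tfrac12\langle\varrho\,\partial_cp+p\,\partial_x^2q,X^2\rangle\Big]=-\frac12\int_\Sigma P^c\,\partial_x^2(VW),$$

where $V(y)=\mathbb E(X(y)-X(0))^2$ and $W(y)=\int\varrho(y')p(y'-y)\,dy'$.

Let $c\to0$. By (2.10), applied also to derivatives of $\varrho$, the spatial derivatives of $\sqrt c\,X$ stay bounded in mean square. Hence $\partial_t(\sqrt cX)\to0$. At $x=0$ it follows that $cV\to0$, $c\,\partial_xV\to0$ and $c\,\partial_x^2V\to2C_0$, where

$$C_0=\lim_{c\to0}C(c)=\tfrac12\int\Big(\int\varrho\,dt\Big)^2dx>0.$$

Also $c\,\partial_x^3(VW)$ stays bounded, and $P^c(t,\cdot)$ tends to the Dirac mass. Thus $c\beta_5(c)\to-C_0\int_0^1W_0(t,0)\,dt$, where $W_0=\lim W$. This is negative, since $W_0\ge0$ is continuous and $W_0(0)=C_0$.

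*Step 2: the chain rule fixes the form of (1.2).* In the flat case, the trees of [BGN] give only multiples of $gg'$, $gg'^3$, $g^2g'g''$ and $g^3g'''$. By the chain rule, (1.2) is in general the same combination of

$$g\gamma,\qquad g\gamma^3,\qquad g^2\gamma\gamma',\qquad g^3\big(\gamma''-\gamma'(f-a')/a\big).$$

But the value of (1.2) at a point depends only on the value of $a$ and on the jets of $f-a'$ and $g$ there. Keep these fixed, with $(f-a')g\gamma\ne0$, and vary first $a''$ and then $a'$. The last two coefficients must vanish. So (1.2) is the counterterm of (1.3) plus $r_\varepsilon(a)g\gamma+s_\varepsilon(a)g\gamma^3$.

Take $a\equiv c$, $f=k=h=0$, $g(u)=\mu u$ and $u_0=1$. The extra terms multiply the solution by $\exp(t(r_\varepsilon\mu^2+s_\varepsilon\mu^4))$. Local convergence for $\mu=1,2$ forces $r_\varepsilon(c)$ and $s_\varepsilon(c)$ to stay bounded. By Baire's theorem, along $\varepsilon=1/n$ they are uniformly bounded on some open interval $\mathcal U\Subset\{\beta_5<0\}$. Fix $c\in\mathcal U$.

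*Step 3: the drift $b$ can cause explosion.* Take $f=a'$, $k=0$ and $u_0=1$. Call $(a,g,h,L)$ *good* if:

- $a$ and $g$ are smooth, take values in $\mathcal U$ and $(\frac12,2)$, satisfy $|a'|,|g'|<1$, and equal $c$ and $1$ outside $[0,L]$;
- $0\le h\in C_c^\infty(L,\infty)$;
- the Itô solution $u$ with drift $b+h$ satisfies $\mathbb P(\sup_Du>L)>\frac12$.

The quadruple $(c,1,0,0)$ is good. From a good quadruple we build another, with level $L'>L+1$ and the same $a,g$ below $L$.

First we raise the drift. Choose $\theta\in(0,1)$ with $\mathbb P(\sup_Du>L+\theta)>\frac12$. Increase $h$ to $\tilde h\in C_c^\infty(L,\infty)$ with $\tilde h\ge M$ on $[L+\theta,L+2]$. The new solution satisfies $\tilde u\ge u$. On the event $\{\sup_D\tilde u\le L+2\}$, integrating the equation over $D$ gives

$$M\,\big|\{u>L+\theta\}\big|\le L+2+\|b\|_\infty+\Big|\int_Dg(\tilde u)\,d\xi\Big|.$$

The right side is bounded in $L^2(\Omega)$ uniformly in $M$. So $\mathbb P(\sup_D\tilde u>L+2)>\frac12$ for large $M$.

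Next we split the drift. Let $\bar u$ be the solution without drift. By Girsanov's theorem, the law of the solution with a bounded drift $d$ is that of $\bar u$ weighted by the stochastic exponential of $\int(d/g)(\bar u)\,d\xi$. This weight is continuous in $L^1(\Omega)$ when the integrand converges boundedly in measure on $\Omega\times D$.

Choose $L'\in(L+1,L+2)$ such that $\{\bar u=L'\}$ is null in $\Omega\times D$. Approximate $\tilde h$ boundedly, and pointwise away from $L'$, by

$$|\beta_5(c)|\sigma^2+h_1,\qquad\sigma\in C_c^\infty(L,L'),\quad0\le h_1\in C_c^\infty(L',\infty).$$

For a close approximation, the level $L'$ is still exceeded with probability greater than $\frac12$.

Finally we produce the drift $|\beta_5(c)|\sigma^2$ from oscillations. Let $\Psi$ be smooth and $1$-periodic, with $|\Psi''|\le1$ and equality outside a set of small measure $\mu$. Put

$$a_n(r)=a(r)+n^{-4/3}\sigma(r)\Psi'(nr+\theta_n),\qquad g_n(r)=g(r)-n^{-5/3}\sigma(r)\Psi(nr+\theta_n).$$

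By (1.5), uniformly in $r$,

$$b_n(r)=b(r)+|\beta_5(c)|\,\sigma(r)^2\,\Psi''(nr+\theta_n)^2+o(1).$$

By Lemma 2.2, the driftless solutions satisfy $n(\bar u_n-\bar u)\to0$ in $L^2(\Omega\times D)$. By Fubini's theorem we can choose $\theta_n$ so that $|\Psi''(n\bar u+\theta_n)|=1$ outside a set of measure at most $\mu$. Thus $b_n(\bar u_n)$ is bounded, and it is close in measure to $(b+|\beta_5(c)|\sigma^2)(\bar u)$ when $\mu$ is small and then $n$ is large. Also $\mathbb P(\sup_D\bar u>L'\ge\sup_D\bar u_n)\to0$. By continuity of the weights, $(a_n,g_n,h_1,L')$ is good.

*Step 4: conclusion.* Iterating Step 3 gives smooth $a,g$, with $a$ taking values in $\mathcal U$, such that $g$, $g'$, $f=a'$ and $\int f$ are bounded. The Itô solution with drift $b$ reaches every level by time $1$ with probability at least $\frac12$. By Girsanov's theorem, for any constant $M$ the solution with drift $b-M$ does so with positive probability.

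By Step 2 and comparison, for large $M$ and along $\varepsilon=1/n$, the solutions with counterterm (1.2) and $h=0$ dominate those of (1.3) with $h=-M$. By Theorem 1.1 the latter converge locally to this exploding solution. So the former cannot converge uniformly on $D$, a contradiction. ∎
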